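\documentclass[amsmath,amssymb,aps,prd,nofootinbib,showkeys,11pt]{revtex4-1}
\usepackage{hyperref}
\newcommand{\bx}{\mathbf{x}}

\begin{document}

\title{General transitions and screened stars in scalar-tensor gravity with an external scalar}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When the scalar of a Scalar-Tensor (ST) theory is external, regions that obey General Relativity (GR) can be joined to ST regions. This was known for flat Robertson-Walker universes. We treat the transition without any symmetry, for arbitrary coupling function and potential, provided the source of the scalar equation does not vanish. We prove that an initial GR phase can only end on a spacelike Lipschitz hypersurface, so that it leaves no GR island behind. For vacuum or a perfect fluid, every smooth spacelike Cauchy surface is a possible end. After any continuously differentiable end, the usual ST equations hold throughout a layer. We also construct static stars with a GR core and a Brans-Dicke envelope. For every $\omega>-3/2$, their Eddington parameter fills exactly the interval $(\omega+1)/(\omega+2)<\gamma<1$.
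\end{abstract}

\keywords{Scalar-tensor gravity, external fields, free boundaries, screening mechanism}

\maketitle
\tableofcontents

\section{Introduction}

Many extensions of General Relativity (GR) add a scalar partner to the metric. The simplest are the Scalar-Tensor (ST) theories that generalise Brans-Dicke (BD) gravity \cite{bd61}. No effect of such a scalar is seen in the Solar system \cite{bit03}, and this motivates the search for mechanisms that screen it \cite{v72,kw04}.

A field is called external if it is held fixed when the action is varied. External scalars occur in gravity improved by the Renormalization Group \cite{rw04,rcp15}. They also occur in models of explicit diffeomorphism breaking, where the Bianchi identity can turn an external coefficient of the curvature into a BD field \cite{bon24}. Chauvineau, Rodrigues and Fabris \cite{crf} studied the general ST action with an external scalar (EST gravity). They observed that the Bianchi identity restores the scalar equation only where the scalar gradient is nonzero. They then built a solution that belongs neither to GR nor to ST gravity, by joining two flat Robertson-Walker (RW) universes at an arbitrary time $t_m$. Their construction assumes a constant coupling $\omega$, no potential and a linear equation of state. They suggested that such junctions may act as a screening mechanism, and left inhomogeneous solutions and potentials for later work. To our knowledge these questions have remained open.

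For static bodies, the closest results concern the usual ST theories \cite{def92,def93}. In particular, Chauvineau and Nguyen \cite{cn24} expressed the Eddington parameter $\gamma$ of a spherical BD star exactly in terms of its energy and pressure (see also \cite{cm26}). On the mathematical side, the EST scalar equation is a hyperbolic counterpart of an elliptic free boundary problem from superconductivity \cite{css04,psu12}. It also resembles the signum-Gordon equation, whose self-similar fronts are known explicitly \cite{akt06,aks12}.

Our main purpose is to determine how a GR phase can end in an arbitrary spacetime. We show that the number $t_m$ can be replaced by a freely chosen spacelike hypersurface. The harder part is the converse: with no prior assumption on the shape or the smoothness of the boundary of the GR phase, this boundary has to be spacelike. We then determine exactly how much screening a static body can have.

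Section \ref{sec2} gives the field equations and the class of solutions considered. The transition is treated in Section \ref{sec3}, statements (A)--(C), and static bodies in Section \ref{sec4}, statements (D) and (E). Section \ref{sec5} discusses the results and their limits. The longer proofs are in Appendices \ref{appA}, \ref{appB} and \ref{appC}.

Abbreviations: a.e.\ = almost everywhere, BD = Brans-Dicke, EST = External Scalar-Tensor, GR = General Relativity, RW = Robertson-Walker, ST = Scalar-Tensor.

\section{External scalar-tensor gravity as a free boundary problem}\label{sec2}

The EST field equations are \cite{crf}
\begin{equation}
E_{ab}=8\pi T_{ab},\qquad \nabla^aT_{ab}=0, \label{est}
\end{equation}
where
\begin{equation}
E_{ab}=\Phi\left(G_{ab}+\Lambda g_{ab}\right)-\frac{\omega}{\Phi}\left(\partial_a\Phi\,\partial_b\Phi-\frac12 g_{ab}(\partial\Phi)^2\right)-\nabla_a\partial_b\Phi+g_{ab}\Box\Phi .
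\end{equation}
We take $\Phi>0$ and smooth functions $\omega(\Phi)$, $\Lambda(\Phi)$ with $2\omega+3\neq0$.

A solution is called \emph{regular} if $T_{ab}$ is continuous and $g_{ab}$, $\Phi$ are of class $C^{1,1}$, that is, their first derivatives are locally Lipschitz. The first of eqs.~(\ref{est}) is then required a.e., and the second in the sense of distributions. Second derivatives may jump but are locally bounded. The solution of Ref.~\cite{crf} is regular, and only regular solutions are considered below.

For smooth fields one has the identity
\begin{equation}
\nabla^aE_{ab}=-\frac12\left[R+\frac{2\omega}{\Phi}\Box\Phi+\left(\frac{\omega}{\Phi}\right)'(\partial\Phi)^2-2(\Phi\Lambda)'\right]\partial_b\Phi . \label{bianchi}
\end{equation}
Both $E_{ab}$ and the bracket are affine in the second derivatives. Mollifications of $C^{1,1}$ fields converge locally in $C^1$, and their second derivatives converge locally in $L^1$. Hence (\ref{bianchi}) holds for regular solutions in the sense of distributions, and the bracket vanishes a.e.\ on the open set
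\begin{equation}
\Omega=\{\partial_a\Phi\neq0\}.
\end{equation}
Eliminating $R$ with the trace of (\ref{est}) gives $\Box\Phi=S$ on $\Omega$, as in \cite{crf}, with the continuous source
\begin{equation}
S=\frac{8\pi T-\omega'(\partial\Phi)^2-2\Phi(\Lambda-\Phi\Lambda')}{2\omega+3}.
\end{equation}
The gradient of a Lipschitz function vanishes a.e.\ on its zero set (Lemma 7.7 of \cite{gt}). Applied to $\partial_a\Phi$, this shows that \emph{all} second derivatives of $\Phi$ vanish a.e.\ outside $\Omega$. If $\chi$ is the indicator function of $\Omega$, we therefore have
\begin{equation}
\Box\Phi=S\chi,\qquad \partial_a\partial_b\Phi=\chi\,\partial_a\partial_b\Phi\qquad\text{a.e.} \label{fb}
\end{equation}

Where $S=0$ there is no difference between EST and ST gravity. The case of interest is $S\neq0$, which in a GR region with $\Phi=\Phi_0$ reads
\begin{equation}
4\pi T\neq\Phi_0\left[\Lambda(\Phi_0)-\Phi_0\Lambda'(\Phi_0)\right].
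\end{equation}
For $\Lambda=0$ this holds in any fluid with $\epsilon>3P$. For a generic potential it also holds in vacuum.

Two remarks follow from (\ref{fb}) when $S\neq0$ on a connected spacetime. First, one cannot ask for more smoothness. If $\Phi$ is $C^2$, the continuous function $\Box\Phi/S$ takes only the values 0 and 1, so the solution is entirely GR or entirely ST. Second, in an RW universe of any spatial curvature, $d(a^3\dot\Phi)/dt=-a^3S\chi$. Thus $a^3\dot\Phi$ is monotonic, and there is at most one GR era.

\section{The end of a General Relativity phase}\label{sec3}

We call \emph{front} the boundary on which a GR phase ends. We first construct solutions with a prescribed spacelike front. We then show that every front is spacelike, and finally describe the solution just after it.

\subsection{Nontrivial solutions without symmetry}

\noindent\textbf{(A)} \emph{Consider a smooth globally hyperbolic GR solution with Newton constant $1/\Phi_0$ and cosmological constant $\Lambda(\Phi_0)$. Let it be empty, or filled with a perfect fluid whose smooth equation of state satisfies $\epsilon+P>0$ and $0<dP/d\epsilon<1$. Let $\Sigma$ be any smooth spacelike Cauchy surface on which $S\neq0$. Then the past of $\Sigma$ can be continued to a neighbourhood of $\Sigma$ as a regular EST solution with $\partial_a\Phi\neq0$ in the future of $\Sigma$. This solution belongs neither to GR nor to ST gravity.}

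\medskip
We use the standard local existence theorem for the usual ST equations: smooth data that satisfy the constraints have a smooth, geometrically unique development near the initial surface \cite{cc68,cb09}.\footnote{In wave coordinates for the metric $\Phi g_{ab}$, the gravitational and scalar equations are quasilinear wave equations. Together with the Euler equations they form a symmetric hyperbolic system. The argument below applies to any other matter model with such an existence theorem.}

Let $n^a$ be the unit normal of $\Sigma$. Take the induced metric, extrinsic curvature and fluid data of the GR solution, together with $\Phi=\Phi_0$ and $n^a\partial_a\Phi=0$. Since $\partial_a\Phi$ vanishes on $\Sigma$, one has $\nabla_a\partial_b\Phi=f\,n_an_b$ there for some function $f$. It follows that
\begin{equation}
\left(\nabla_a\partial_b\Phi-g_{ab}\Box\Phi\right)n^b=0\qquad\text{on }\Sigma .
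\end{equation}
The ST constraints $(E_{ab}-8\pi T_{ab})n^b=0$ thus reduce to the GR constraints, and they are satisfied.

Join the future ST development of these data to the past of $\Sigma$, using Gaussian coordinates $-ds^2+h_{ij}dx^idx^j$ on both sides. The quantities $h_{ij}$, $\partial_sh_{ij}$, $\Phi$, $\partial_s\Phi$ and $T_{ab}$ are smooth on each side and continuous at $s=0$. No surface term arises in (\ref{est}), so the result is a regular EST solution. The scalar equation gives $f=-S$ on the future side. Hence
\begin{equation}
\Phi=\Phi_0-\tfrac12 S|_\Sigma\, s^2+O(s^3)\quad(s>0),\qquad [G_{ab}]=-\frac{S}{\Phi_0}\left(g_{ab}+n_an_b\right), \label{jump}
\end{equation}
where $[G_{ab}]$ is the jump across $\Sigma$. The solution is not an ST one, because $\Box\Phi=0\neq S$ just before $\Sigma$. It is not a GR one, because $G_{ab}$ jumps while $T_{ab}$ is continuous. This proves (A). For the dust universe of \cite{crf}, eq.~(\ref{jump}) reproduces the jumps of $\ddot a$ and $\ddot\Phi$ found there.

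\subsection{The general front}\label{sec3.2}

Consider a connected, globally hyperbolic regular solution with $\Phi=\Phi_0$ in the causal past of a smooth spacelike Cauchy surface $\Sigma_0$. Let $W$ be the set of events whose whole causal past is in this GR phase,
\begin{equation}
W=\{p:\ \Phi=\Phi_0\text{ on }J^-(p)\}.
\end{equation}

\noindent\textbf{(B)} \emph{Suppose that $S\neq0$ on $W$. Then $W$ is the entire connected component of the set $\{\Phi=\Phi_0\}$ that contains $\Sigma_0$. The front $\partial W$ is either empty or a spacelike Lipschitz hypersurface without edge. Near each point of the front, $(\Phi_0-\Phi)/S>0$ at all events on its future side.}

\medskip
Here ``spacelike Lipschitz'' has a strict meaning. Near each of its points $p$, in coordinates with $g_{ab}(p)=\eta_{ab}$, the front is a graph $t=\tau(\bx)$ with Lipschitz constant smaller than 1. The proof has three steps.

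\emph{Reduction to flat spacetime.} Let $p$ be an event with $\partial_a\Phi(p)=0$ and $S(p)\neq0$. Choose coordinates $x=(t,\bx)$ centred at $p$ with $g_{ab}(p)=\eta_{ab}$, and set
\begin{equation}
u=\frac{\Phi(p)-\Phi}{S(p)} .
\end{equation}
Norms and balls refer to the Euclidean metric of these coordinates. We write $\partial u$ for the spacetime gradient, $\boldsymbol\nabla$ and $\Delta$ for the spatial operators, and $r=|\bx|$. Fix $K\geq1$ that bounds the operator norm of $\partial^2u$ near $p$. By (\ref{fb}),
\begin{equation}
|\partial^2u|\leq K\chi,\qquad |\partial u|\leq K|x|\,\chi, \label{hess}
\end{equation}
and
\begin{equation}
u_{tt}-\Delta u=\frac{S}{S(p)}\chi+(g^{ab}-\eta^{ab})\partial_a\partial_bu-g^{ab}\Gamma^c_{ab}\partial_cu=\left(1+o(1)\right)\chi \label{flat}
\end{equation}
as $x\to0$. The essential point is that every error term carries the factor $\chi$, so curvature cannot spoil the sign of the source. In a small ball $B$ around $p$,
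\begin{equation}
u_{tt}-\Delta u\geq\tfrac34\chi . \label{sign}
\end{equation}

\emph{A GR region extends across nearly null hypersurfaces.} Let $q\in B$ lie on a $C^2$ graph $t=\sigma(\bx)$ with
\begin{equation}
K\left|1-|\boldsymbol\nabla\sigma|^2\right|\leq\tfrac12\quad\text{at }q. \label{null}
\end{equation}
We claim that if $u=0$ below the graph near $q$, then $u=0$ in a full neighbourhood of $q$.

Put $\tilde\sigma=\sigma+\ell^2-|\bx-\bx_q|^2$ and $w=\frac12(\tilde\sigma-t)^2$. The lens $L=\{\sigma\leq t\leq\tilde\sigma\}$ shrinks to $q$ as $\ell\to0$. On its lower face $u$ and $\partial u$ vanish, and on its upper face $w$ and $\partial w$ vanish. Two integrations by parts give
\begin{equation}
\frac34\int_Lw\chi\leq\int_Lu\,(w_{tt}-\Delta w)=\int_Lu\left[1-|\boldsymbol\nabla\tilde\sigma|^2-(\tilde\sigma-t)\Delta\tilde\sigma\right]. \label{lens}
\end{equation}
On almost every vertical line, $u(t)=\int_\sigma^t(t-t')\,u_{tt}(t')\,dt'$. Integrating in $t$ and using (\ref{hess}) yields $\int_L|u|\leq K\int_Lw\chi$. By (\ref{null}), the right side of (\ref{lens}) is then at most $(\frac12+o(1))\int_Lw\chi$ as $\ell\to0$. Hence $\int_Lw\chi=0$ for small $\ell$. It follows that $u=0$ on $L$, which proves the claim.

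The same argument works with time reversed. In particular, \emph{where $S\neq0$, no $C^2$ boundary between a GR region and an ST region is null at any point.}

In Appendix \ref{appA} the claim is combined with the positivity of the retarded Green function to obtain the following local result. If $S(p)\neq0$ and $u=0$ on $J^-(p)$ near $p$, there are $k<1$ and a function $\tau(\bx)$, with Lipschitz constant $k$ and $\tau(0)\geq0$, such that near $p$
\begin{equation}
u=0\ \text{ for }t\leq\tau(\bx),\qquad u>0\ \text{ for }t>\tau(\bx). \label{graph}
\end{equation}

\emph{From the local to the global statement.} We use standard causality theory, which remains valid for $C^{1,1}$ metrics \cite{cg12,kssv14}. The set $W$ is closed, contains the causal past of each of its points, and is connected. Also $\partial_a\Phi=0$ on $W$, so (\ref{graph}) applies at each point of $W$. It suffices to show that $W$ coincides with $\{\Phi=\Phi_0\}$ near each $p\in W$. Then $W$ is open and closed in $\{\Phi=\Phi_0\}$, and (\ref{graph}) gives the rest of (B).

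Let $p'\in J^-(p)$, $p'\neq p$, and apply (\ref{graph}) at $p'$. A causal curve from $p'$ to $p$ has $\Phi=\Phi_0$, and it satisfies $t>kr$ just after leaving $p'$. This forces $\tau(0)>0$. Hence $\Phi=\Phi_0$ on a neighbourhood of $J^-(p)\setminus\{p\}$.

Now take a small causally convex neighbourhood $V$ of $p$. Suppose that $q_n\to p$ with $\Phi(q_n)=\Phi_0$ and $q_n\notin W$. Choose $y_n\in J^-(q_n)$ with $\Phi(y_n)\neq\Phi_0$. Past directed causal curves in $V$ cannot leave the set $t\leq\tau(\bx)$, so $y_n\notin V$. For large $n$ the $y_n$ lie in the compact set $J^+(\Sigma_0)\cap J^-(p^+)$, where $p^+\in I^+(p)$ is fixed. They therefore accumulate at a point of $J^-(p)\setminus V$. This contradicts the previous paragraph, and (B) is proved.

\subsection{The solution after the front}

Statement (B) shows that $\Phi$ leaves the value $\Phi_0$. It does not exclude small GR regions, with other values of $\Phi$, that accumulate on the front from its future side. These would be an additional source of indeterminism. The next statement, proved in Appendix \ref{appB}, rules them out for $C^1$ fronts.

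\medskip
\noindent\textbf{(C)} \emph{Under the assumptions of} (B)\emph{, let $p\in\partial W$. If the front is $C^1$ near $p$, then $\partial_a\Phi$ is nonzero and timelike at every event near $p$ on the future side. If the front is only differentiable at $p$, which is true at almost every point, one still has}
\begin{equation}
\Phi=\Phi_0-\tfrac12S(p)\,\max(s,0)^2+o(|x|^2), \label{profile}
\end{equation}
\emph{where $s$ is the Minkowski proper time measured from the tangent plane at $p$.}

\medskip
A $C^1$ front is thus followed by a layer in which the usual ST equations hold, with Cauchy data inherited from the GR phase. If the front is smooth and the fields are smooth up to it from both sides, uniqueness for the ST Cauchy problem shows that the solution near the front is the one constructed in (A). The front is then the only free datum of the transition.

\section{Stellar solutions}\label{sec4}

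In this section $\Lambda=0$ and $\omega>-3/2$ is constant. We use the Einstein frame variables of \cite{def92},
\begin{equation}
\alpha=(2\omega+3)^{-1/2},\qquad \Phi=e^{-2\alpha\varphi},\qquad g^*_{ab}=\Phi g_{ab},\qquad (\epsilon_*,P_*)=\Phi^{-2}(\epsilon,P).
\end{equation}
With $T^*_{ab}=T_{ab}/\Phi$, eqs.~(\ref{est}) and (\ref{fb}) give, for a perfect fluid,
\begin{equation}
R^*_{ab}=2\partial_a\varphi\,\partial_b\varphi+8\pi\left(T^*_{ab}-\tfrac12T^*g^*_{ab}\right),\qquad \Box^*\varphi=4\pi\alpha(\epsilon_*-3P_*)\chi . \label{ef}
\end{equation}

\subsection{Bounds for a general static body}

A \emph{static body} is a regular solution on $\mathbb R\times\mathbb R^3$ with time independent fields and $g^*=-N^2dt^2+h$. Its source is a nonzero, compactly supported fluid at rest with $0\leq3P\leq\epsilon$. It is asymptotically flat in the usual sense,
\begin{equation}
N=1-\frac Mr+O(r^{-2}),\quad h_{ij}=\left(1+\frac{2M}r\right)\delta_{ij}+O(r^{-2}),\quad \varphi=\varphi_\infty-\frac Qr+O(r^{-2}), \label{asym}
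\end{equation}
where the expansions may be differentiated once. No spatial symmetry is assumed, either for the body or for its GR regions.

\medskip
\noindent\textbf{(D)} \emph{The Eddington parameter of a static body is}
\begin{equation}
\gamma=\frac{2\omega+3-\kappa}{2\omega+3+\kappa},\qquad \kappa=\frac{\int\chi\,(\epsilon-3P)\sqrt{-g}\,d^3x}{\int(\epsilon+3P)\sqrt{-g}\,d^3x}. \label{gamma}
\end{equation}
\emph{If $P$ is not identically zero, then $(\omega+1)/(\omega+2)<\gamma\leq1$. The value $\gamma=1$ occurs only if $\Phi$ is constant everywhere.}

\medskip
Indeed, if $D$ is the connection of $h$, eqs.~(\ref{ef}) contain
\begin{equation}
D^iD_iN=4\pi N(\epsilon_*+3P_*),\qquad D^i(ND_i\varphi)=4\pi\alpha N(\epsilon_*-3P_*)\chi . \label{static}
\end{equation}
Integrating over space, with $N\sqrt h=\Phi^2\sqrt{-g}$, gives $M>0$ and $Q=\alpha\kappa M$. Up to a constant factor, the physical metric $e^{2\alpha\varphi}g^*$ has $-g_{00}\simeq1-2(M+\alpha Q)/r$ and $g_{ij}\simeq[1+2(M-\alpha Q)/r]\delta_{ij}$. Hence $\gamma=(M-\alpha Q)/(M+\alpha Q)$, which is (\ref{gamma}). The bounds follow from $0\leq\kappa<1$. If $\kappa=0$, the nonnegative source of the second equation (\ref{static}) vanishes, and $\varphi$ is constant by the maximum principle.

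For $\chi=1$ and spherical symmetry, (\ref{gamma}) is the formula of Ref.~\cite{cn24}. The factor $\chi$ shows that matter in a GR region carries no scalar charge. On the other hand, an ST region can never be hidden behind an exactly Schwarzschild exterior.

\subsection{Nontrivial External Scalar-Tensor stars}

Describe the fluid by its logarithmic enthalpy $H$, with $dP/dH=\epsilon+P$ and $\epsilon=P=0$ for $H\leq0$. On $0\leq H\leq1/4$ we assume that $\epsilon(H)$ is Lipschitz, nondecreasing, smooth for $H>0$, and that
\begin{equation}
\epsilon(H)\geq c_0H^n\qquad\text{for some }c_0>0,\quad 1\leq n<3 . \label{eos}
\end{equation}
Polytropes of index $1\leq n<3$ are examples.

\medskip
\noindent\textbf{(E)} \emph{Fix $\omega>-3/2$ and such an equation of state. Take the spherical GR star with central enthalpy $0<H_c<1/4$, and let $R_0$ be its radius. For each $0<r_c<R_0$ there is a spherical static body that coincides with this star for $r\leq r_c$, and is a BD solution with $\partial_a\Phi\neq0$ for all $r>r_c$. At fixed $H_c$, $\gamma\to1$ as $r_c\to R_0$. As $H_c$ and $r_c$ vary, the set of values taken by $\gamma$ is exactly}
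\begin{equation}
\frac{\omega+1}{\omega+2}<\gamma<1 .
\end{equation}

The proof is in Appendix \ref{appC}. It uses no weak field approximation, and it shows that both bounds in (D) are optimal. These stars belong neither to GR, since $Q>0$, nor to BD gravity, since $\Box\Phi=0\neq S$ in the core.

If the envelope carries a fraction $f$ of the integral in the denominator of $\kappa$, then $\kappa\leq f$, and
\begin{equation}
0<1-\gamma\leq\frac{2f}{2\omega+3}.
\end{equation}
For $\omega=0$, where a weakly gravitating BD star has $\gamma\simeq1/2$, an envelope with $f=10^{-5}$ gives $1-\gamma<7\times10^{-6}$. This is below the uncertainty $2.3\times10^{-5}$ of the Cassini measurement \cite{bit03}. The structure is that of the chameleon thin shell of Khoury and Weltman \cite{kw04}. Here it is exact and requires no potential.

\section{Discussion}\label{sec5}

We have shown that the transition found in \cite{crf} is a general feature of EST gravity, and that it obeys a causal restriction. The field equations do not select the front, but they force it to be spacelike. By (B), an observer who starts in the initial GR phase and always measures $\Phi=\Phi_0$ has no ST event anywhere in the causal past.

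This bears directly on the proposed screening. If $S\neq0$ throughout the initial GR phase, a system cannot simply remain in that phase while it receives signals from surroundings that have become scalar-tensor. Screened stars do exist, for every $\omega>-3/2$ and to any desired accuracy. Their cores have timelike boundaries, however, so they cannot be remnants of such a phase.

The assumptions play a definite role. Where $S=0$, ordinary scalar waves enter a GR region along null fronts. If $\partial_a\Phi$ were allowed to jump, the flat model $u_{tt}-\Delta u=\chi$ would admit a null front, with $u=(t^2-r^2)/8$ for $t>r$ and $u=0$ elsewhere. This is analogous to the shock waves of \cite{akt06}.

Some questions remain open. The solutions of (A) are obtained only near the front. Where the front is not $C^1$, we have not excluded an accumulation of new GR regions on its future side. Finally, nothing in the field equations fixes the core radius $r_c$, and we make no claim about the formation or stability of the stars.

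\appendix

\section{From the past light cone to a spacelike front}\label{appA}

We prove (\ref{graph}) in the notation of Section \ref{sec3.2}. Set $\delta=1/(24K)$. After shrinking $B$, the cone $t\leq-(1+\delta)r$ lies in $J^-(p)$, so $u$ vanishes on it.

\emph{Widening the cone.} Fix a small $r_0$. For $0<b<r_0/2$ and $0\leq\theta\leq3\delta$, define
\begin{equation}
\sigma_\theta(r)=-b-(1+\delta)r+\theta r\left(1-\frac r{r_0}\right),\qquad A_\theta=\{r\leq r_0,\ -2r_0\leq t\leq\sigma_\theta(r)\}\subset B .
\end{equation}
The compact sets $A_\theta$ increase continuously with $\theta$, and $A_0$ does not meet the support of $u$.

Suppose that some $A_\theta$ meets this support, and take the least such $\theta$. A contact point $q$ belongs to no earlier set, so it lies on the graph $t=\sigma_\theta(r)$ with $0<r<r_0$. Near $q$, $u=0$ below this graph. Since $|d\sigma_\theta/dr+1|\leq4\delta$, we have $K|1-|\boldsymbol\nabla\sigma_\theta|^2|\leq12K\delta=1/2$, which is (\ref{null}). Thus $u=0$ near $q$, a contradiction. Taking $\theta=3\delta$ and $b\to0$, we obtain
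\begin{equation}
u=0\quad\text{on}\quad\{r\leq r_0/3,\ -2r_0\leq t\leq-(1-\delta)r\}. \label{wide}
\end{equation}

\emph{Positivity.} We now use the positivity of the retarded Green function, as is done in the study of blow-up surfaces of wave equations \cite{cf86}. Let $k=1-\delta/2$. From (\ref{hess}) and (\ref{sign}),
\begin{equation}
k^2u_{tt}-\Delta u\geq\left(\tfrac34-K\delta\right)\chi\geq\tfrac12\chi . \label{fast}
\end{equation}
This wave operator has propagation speed $1/k>1$.

Let $t_0=r_0/4$ and $\mathcal V=\{-t_0<t<t_1-kr\}$, where $t_1>0$ is so small that $(t_0+t_1)/k<t_0/(1-\delta)$. The closed base of this cone is interior to the set (\ref{wide}). For $q\in\mathcal V$, let $C(q)\subset\mathcal V$ be the surface $t=t_q-k|\bx-\bx_q|$, $t>-t_0$.

Apply Kirchhoff's formula to mollifications of $u$, which vanish near the base. Since $\Omega$ is open, the mollifications of $\chi$ tend to 1 at each point of $\Omega$. Fatou's lemma and (\ref{fast}) then give
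\begin{equation}
u(q)\geq\frac1{8\pi}\int_{k|\mathbf y|<t_q+t_0}\frac{\chi(t_q-k|\mathbf y|,\ \bx_q+\mathbf y)}{|\mathbf y|}\,d^3y .
\end{equation}
Thus $u\geq0$ on $\mathcal V$, and $u(q)>0$ whenever $C(q)$ meets the open set $\Omega$.

Suppose that $u(q)=0$. Then $\partial u=0$ on $C(q)$, and so $u=0$ on $C(q)$. Repeating the argument at each $q'\in C(q)$ gives $u=0$ on all the surfaces $C(q')$. These fill the solid cone below $C(q)$, because every timelike vector is a sum of two null vectors with the same time orientation. Therefore (\ref{graph}) holds in $\mathcal V$ with
\begin{equation}
\tau(\bx)=\sup\{t_q-k|\bx-\bx_q|:\ q\in\mathcal V,\ u(q)=0\}.
\end{equation}
This function has Lipschitz constant $k$, and $\tau(0)\geq0$ because $u(p)=0$.

\section{On the scalar field just after the front}\label{appB}

We prove (C) by rescaling, a standard strategy for elliptic free boundaries \cite{psu12}. The maximum principle is not available here, and it is replaced by volume and energy estimates. The letters $c$ and $C$ denote positive constants that do not depend on the scale.

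\subsection{A lower bound on the gradient}

Let $q$ be a point of the front near $p$, so that $\partial u(q)=0$. Let $v(\ell)>0$ be the volume of $\Omega\cap B_\ell(q)$, and let $\mu(\ell)\leq K\ell$ be the maximum of $|\partial u|$ on the closed ball. Integrating (\ref{sign}) over the ball gives
\begin{equation}
\tfrac34v\leq\mu\,\frac{dv}{d\ell}\quad\text{for a.e. }\ell,\qquad \tfrac34v\leq2\pi^2\ell^3\mu . \label{vol}
\end{equation}
The gradient does not vanish at a distance less than $\mu/K$ from its maximum point. So $\Omega\cap B_\ell(q)$ contains a ball of radius $\mu/(2K)$, and $\mu\leq Cv^{1/4}$. The first inequality (\ref{vol}) now gives $d(v^{1/4})/d\ell\geq c$, hence $v\geq c\ell^4$. The second gives
\begin{equation}
\sup_{B_\ell(q)}|\partial u|\geq c\,\ell , \label{nondeg}
\end{equation}
uniformly for $q$ on the front near $p$ and for small $\ell$.

\subsection{Rescaling}

Let $p_n\to p$ be points of the front, let $h_n\to0^+$, and set $u_n(x)=h_n^{-2}u(p_n+h_nx)$. Assume either that the front is $C^1$ near $p$, or that it is differentiable at $p$ and $p_n=p$. In both cases the rescaled fronts converge locally uniformly to the tangent plane at $p$, which is spacelike.

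A subsequence of $u_n$ converges locally in $C^1$ to a function $U$ on $\mathbb R^4$ with bounded second derivatives. On a compact set where $\partial U\neq0$, also $\partial u_n\neq0$ for large $n$. So (\ref{flat}) gives $U_{tt}-\Delta U=1$ there. On the remaining set, $\partial^2U=0$ a.e.

Make a Lorentz transformation that takes the tangent plane to $t=0$. From now on $\chi$ is the indicator of $\{\partial U\neq0\}$. With new constants $K$ and $0<c_1\leq1/2$,
\begin{equation}
U_{tt}-\Delta U=\chi,\qquad U=0\ \text{ for }t\leq0,\qquad |\partial^2U|\leq K,\qquad \sup_{B_\ell(0,\bx)}|\partial U|\geq c_1\ell \label{limit}
\end{equation}
for all $\bx$ and $\ell>0$. The last property comes from (\ref{nondeg}). We show below that (\ref{limit}) implies
\begin{equation}
U=t^2/2\qquad\text{for }t>0. \label{liouville}
\end{equation}

This proves (C). With $p_n=p$, all subsequences have the same limit, which is (\ref{profile}). Next, let the front be $C^1$, and suppose that $\partial u$ is zero or not timelike at events $q_n\to p$ above it. In the original coordinates, take $p_n$ vertically below $q_n$, and let $h_n$ be the time difference. Then $\partial U$ is zero or not timelike at $(1,\mathbf 0)$. This point lies above the tangent plane, which contradicts (\ref{liouville}).

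\subsection{Uniqueness of the limit}

\emph{An integral estimate.} For $t>0$ we have $|\partial U|\leq Kt$ and $|U|\leq Kt^2/2$. Fix $R>0$ and a smooth compactly supported $\zeta(\bx)\geq0$ that equals 1 for $r\leq R+1$. Put $I(t)=\int\zeta U\,d^3x$. Because $\chi U_t=U_t$, the wave equation implies
\begin{equation}
\partial_t\left(\tfrac12|\partial U|^2-U\right)=\boldsymbol\nabla\cdot(U_t\boldsymbol\nabla U).
\end{equation}
Integrating this identity and the wave equation against $\zeta$ gives, respectively,
\begin{equation}
\int\zeta|\partial U|^2d^3x=2I+O(t^3),\qquad \int\zeta\chi\,d^3x=\ddot I+O(t^2).
\end{equation}
Consider the nonnegative function
\begin{equation}
\mathcal D=(U_t-t\chi)^2+|\boldsymbol\nabla U|^2=|\partial U|^2-2tU_t+t^2\chi .
\end{equation}
For a.e.\ $t$,
\begin{equation}
\int\zeta\mathcal D\,d^3x=2I-2t\dot I+t^2\ddot I+O(t^3)=t^3\frac{d^2}{dt^2}\left(\frac It\right)+O(t^3).
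\end{equation}
Since $d(I/t)/dt$ is bounded,
\begin{equation}
\int_{0<t<1}\zeta\,\frac{\mathcal D}{t^3}\,d^4x<\infty . \label{finite}
\end{equation}

\emph{Critical points are rare near $t=0$.} For small $h$, tile the layer $h\leq t\leq2h$ with four dimensional cubes of side $h$. Let $\mathcal N(h)$ be the number of cubes that contain a point $z$ with $|\bx_z|\leq R$ and $\partial U(z)=0$.

Choose one such $z$ in each of these cubes. By (\ref{limit}) there is a point $y$, within a distance $h$ of $(0,\bx_z)$, where $|\partial U|\geq c_1h$. Necessarily $c_1h/K\leq t_y\leq h$. The ratio $|\partial U|/t$ is zero at $z$ and at least $c_1$ at $y$, so it equals $c_1$ somewhere on the segment between them. Its Lipschitz constant on $t\geq c_1h/(2K)$ is at most $C/h$. Hence there is a ball of radius $ch$, contained in $0<t<3h$, on which
\begin{equation}
c_1/2\leq|\partial U|/t\leq3/4 .
\end{equation}
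On this ball $\chi=1$ and $\mathcal D\geq(t-|\partial U|)^2\geq t^2/16$. The ball therefore contributes at least $ch^3$ to (\ref{finite}). Each ball lies within $Ch$ of its cube, so the balls have bounded overlap. Consequently
\begin{equation}
h^3\mathcal N(h)\leq C\int_{0<t<3h}\zeta\,\frac{\mathcal D}{t^3}\,d^4x\longrightarrow0\qquad(h\to0). \label{rare}
\end{equation}

\emph{A monotonic energy.} Let $Y=t^2/2-U$ and $\mathcal E(t)=\int_{r<R-t}|\partial Y|^2d^3x$ for $0<t<R$. One has $|\partial Y|^2=\mathcal D+t^2(1-\chi)$. Eqs.~(\ref{finite}) and (\ref{rare}) then imply
\begin{equation}
\int_h^{2h}\frac{\mathcal E}{t^2}\,\frac{dt}t\leq\int_{h<t<2h}\zeta\,\frac{\mathcal D}{t^3}\,d^4x+h^3\mathcal N(h)\longrightarrow0 . \label{small}
\end{equation}
On the other hand, $Y_{tt}-\Delta Y=1-\chi$, and $Y_t=t$ wherever $\chi=0$. The energy inequality in the cone $r<R-t$ gives
\begin{equation}
\dot{\mathcal E}\leq2\int_{r<R-t}Y_t(1-\chi)\,d^3x=2t\int_{r<R-t}(1-\chi)\,d^3x\leq\frac{2\mathcal E}t .
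\end{equation}
This is the borderline inequality familiar from Nagumo's uniqueness criterion \cite{n26}. It says that $\mathcal E/t^2$ is nonincreasing. By (\ref{small}), $\mathcal E$ vanishes identically. Since $R$ is arbitrary and $Y=0$ at $t=0$, eq.~(\ref{liouville}) follows.

\section{On the existence of the stellar solutions}\label{appC}

Write $g^*=-e^{2\nu}dt^2+e^{2\lambda}dr^2+r^2(d\vartheta^2+\sin^2\vartheta\,d\phi^2)$, with $e^{-2\lambda}=1-2m/r$. A prime now denotes $d/dr$. We normalise $\nu(0)=\varphi(0)=0$.\footnote{Multiplying both $g_{ab}$ and $\Phi$ by the same constant preserves the equations and the equation of state. Any asymptotic value of $\Phi$ can therefore be reached, with the same $\gamma$.} Apart from the factor $\chi$, the structure equations are those of \cite{def93}:
\begin{align}
m'&=4\pi r^2\epsilon_*+\tfrac12r^2e^{-2\lambda}\varphi'^2, &
\nu'&=e^{2\lambda}\left(\frac m{r^2}+4\pi rP_*\right)+\tfrac12r\varphi'^2, \nonumber\\
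\varphi'&=e^{\lambda-\nu}\frac j{r^2}, &
j'&=4\pi\alpha r^2e^{\nu+\lambda}(\epsilon_*-3P_*)\chi . \label{tov}
\end{align}
Hydrostatic equilibrium gives $H=H_c-\nu-\alpha\varphi$. The angular Einstein equation follows from these equations by the Bianchi identity. We also need
\begin{equation}
\lambda'=e^{2\lambda}\left(4\pi r\epsilon_*-\frac m{r^2}\right)+\tfrac12r\varphi'^2 . \label{lam}
\end{equation}
Monotonicity of $\epsilon$ gives $P=\int_0^H(\epsilon+P)\,dH\leq H(\epsilon+P)$. Thus, for $0<H\leq H_c<1/4$,
\begin{equation}
\frac{\epsilon-3P}{\epsilon+3P}\geq\frac{1-4H_c}{1+2H_c}>0 . \label{ratio}
\end{equation}

The GR solution with a regular centre exists near $r=0$ \cite{rs91}. Follow it up to a radius $r_c$ where $H>0$, and continue with $\chi=1$ and $j(r_c)=0$. The system is locally Lipschitz for $r>2m$, $r>0$, also across $H=0$. By (\ref{ratio}), $j>0$ for $r>r_c$, so $\chi$ is indeed the indicator of $\Omega$. The functions $m'$, $\nu'$ and $\varphi'$ are locally Lipschitz, so the solution is regular. The next three paragraphs also apply with $\chi=0$, and then give the GR star and its radius $R_0$.

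\emph{The interior has no singularity.} The functions $m$, $\nu$ and $\varphi$ are nondecreasing, and $H$ is strictly decreasing. While $H>0$, both $\nu$ and $\alpha\varphi$ lie in $[0,H_c]$, so $\epsilon_*$ and $P_*$ are bounded. Since $m\geq m(r_c)>0$, eqs.~(\ref{tov}) and (\ref{lam}) give $\lambda'\leq C\nu'$ on any bounded interval of $r\geq r_c$. Hence $\lambda$, and then $j$, stay bounded. The solution continues as long as $H>0$.

\emph{The radius is finite.} We adapt the argument of Ramming and Rein \cite{rr13}. Suppose that $H>0$ for all $r$. Then $H'\leq-m/r^2$ gives $H(r)\geq m(r)/r\geq m(r_c)/r$. Also $m(r)\geq\frac{4\pi}3c_0r^3H(r)^n$, by (\ref{eos}) and $\epsilon_*\geq\epsilon$. Therefore
\begin{equation}
1\geq\tfrac{4\pi}3c_0\,r^2H^{n-1}\geq\tfrac{4\pi}3c_0\,m(r_c)^{n-1}r^{3-n},
\end{equation}
which fails for large $r$.

\emph{The exterior is asymptotically flat.} In vacuum $j$ is constant and $\nu'\geq\lambda'$, so $\varphi'\leq C/r^2$. Then $\nu'+\lambda'=r\varphi'^2$ is integrable. The nonnegative functions $\nu$ and $\lambda$ are thus bounded, and the solution exists for all $r$. Moreover $m=M+O(1/r)$. Integrating (\ref{tov}) gives (\ref{asym}), after a rescaling of $t$ and a shift of $r$ by $M$.

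\emph{The range of $\gamma$.} Fix $H_c$. The solution depends continuously on $r_c\in(0,R_0]$, and so does the stellar radius, since $H'<0$. Hence $\kappa(r_c)$ is continuous. It is positive for $r_c<R_0$, and $\kappa(R_0)=0$.

Now let $r_c\to0$. As long as $H>0$, $2m/r\leq1/2$ and $r\leq R_0$, eqs.~(\ref{tov}) give in turn
\begin{equation}
j\leq Cr^3,\qquad \varphi'\leq Cr,\qquad m\leq Cr^3,\qquad \nu'\leq Cr,
\end{equation}
with $C$ independent of $r_c$. These conditions therefore persist, with $H\geq H_c/2$, up to a radius that does not depend on $r_c$. The denominator of $\kappa$ in (\ref{gamma}) is thus bounded below, while the core contributes only $O(r_c^3)$ to it. By (\ref{ratio}),
\begin{equation}
\liminf_{r_c\to0}\kappa\geq\frac{1-4H_c}{1+2H_c}.
\end{equation}
By continuity, $\kappa$ takes every value strictly between 0 and this bound. The bound tends to 1 as $H_c\to0$, so every $\kappa\in(0,1)$ occurs. Together with (D), this proves (E).

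\begin{thebibliography}{99}

\bibitem{bd61} C. Brans, R. H. Dicke, Phys. Rev. \textbf{124}, 925 (1961).

\bibitem{bit03} B. Bertotti, L. Iess, P. Tortora, Nature \textbf{425}, 374 (2003).

\bibitem{v72} A. Vainshtein, Phys. Lett. B \textbf{39}, 393 (1972).

\bibitem{kw04} J. Khoury, A. Weltman, Phys. Rev. Lett. \textbf{93}, 171104 (2004).

\bibitem{rw04} M. Reuter, H. Weyer, Phys. Rev. D \textbf{69}, 104022 (2004).

\bibitem{rcp15} D. C. Rodrigues, B. Chauvineau, O. F. Piattella, JCAP \textbf{09}, 009 (2015).

\bibitem{bon24} Q. G. Bailey, K. O'Neal-Ault, N. A. Nilsson, arXiv:2407.04918.

\bibitem{crf} B. Chauvineau, D. C. Rodrigues, J. C. Fabris, \textit{Scalar-tensor theories with an external scalar}, arXiv:1503.07581.

\bibitem{def92} T. Damour, G. Esposito-Far\`ese, Class. Quantum Grav. \textbf{9}, 2093 (1992).

\bibitem{def93} T. Damour, G. Esposito-Far\`ese, Phys. Rev. Lett. \textbf{70}, 2220 (1993).

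\bibitem{cn24} B. Chauvineau, H. K. Nguyen, \textit{The complete exterior spacetime of spherical Brans-Dicke stars}, arXiv:2404.13887.

\bibitem{cm26} T. Chehab, O. Minazzoli, arXiv:2602.11811.

\bibitem{css04} L. Caffarelli, J. Salazar, H. Shahgholian, Arch. Ration. Mech. Anal. \textbf{171}, 115 (2004).

\bibitem{psu12} A. Petrosyan, H. Shahgholian, N. Uraltseva, \textit{Regularity of free boundaries in obstacle-type problems} (American Mathematical Society, 2012).

\bibitem{akt06} H. Arod\'z, P. Klimas, T. Tyranowski, arXiv:hep-th/0511022.

\bibitem{aks12} H. Arod\'z, J. Karkowski, Z. \'Swierczy\'nski, arXiv:1201.2279.

\bibitem{gt} D. Gilbarg, N. S. Trudinger, \textit{Elliptic partial differential equations of second order}, 2nd ed. (Springer, 1983).

\bibitem{cc68} W. J. Cocke, J. M. Cohen, J. Math. Phys. \textbf{9}, 971 (1968).

\bibitem{cb09} Y. Choquet-Bruhat, \textit{General relativity and the Einstein equations} (Oxford University Press, 2009).

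\bibitem{cg12} P. T. Chru\'sciel, J. D. E. Grant, Class. Quantum Grav. \textbf{29}, 145001 (2012).

\bibitem{kssv14} M. Kunzinger, R. Steinbauer, M. Stojkovi\'c, J. A. Vickers, Gen. Relativ. Gravit. \textbf{46}, 1738 (2014).

\bibitem{cf86} L. Caffarelli, A. Friedman, Trans. Amer. Math. Soc. \textbf{297}, 223 (1986).

\bibitem{n26} M. Nagumo, Japan. J. Math. \textbf{3}, 107 (1926).

\bibitem{rs91} A. D. Rendall, B. G. Schmidt, Class. Quantum Grav. \textbf{8}, 985 (1991).

\bibitem{rr13} T. Ramming, G. Rein, arXiv:1203.2590.

\end{thebibliography}
\end{document}
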